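\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Left orderability and bifoliated planes]{A short proof of left orderability for groups acting on bifoliated planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camargo-Rios and Lu proved that the homeomorphisms of a bifoliated plane which preserve both oriented foliations form a left-orderable group. We give a short proof that relies only on covering spaces and on the fact that the angles of a triangle add up to $\pi$. Two leaves are compared by measuring the angle at which each one sees the other. The argument needs only one of the foliations, and it yields an invariant linear order on the plane itself.
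\end{abstract}

\maketitle

\section{Introduction}

This note is about the symmetry groups of \emph{bifoliated planes}.

\begin{definition}
A \emph{foliated plane} $(P,\F)$ is a topological plane $P$ with an oriented, non-singular $C^0$ foliation $\F$ whose leaves are properly embedded lines. A \emph{bifoliated plane} $(P,\F_1,\F_2)$ is a plane with two such foliations, such that every point lies in a chart where $\F_1$ is horizontal and $\F_2$ is vertical.
\end{definition}

The motivating examples, due to Barbot \cite{Barbot} and Fenley \cite{Fenley}, are the orbit spaces of Anosov flows on $3$-manifolds, on which the fundamental group of the manifold acts. It is therefore of interest to know which groups can act on a bifoliated plane.

Recall that a \emph{left order} on a group is a linear order such that $g<h$ implies $fg<fh$ for all $f$. We give a new proof of the following result of Camargo-Rios and Lu. It is Theorem 1.2 of \cite{CL} and Theorem 1 of Camargo's thesis \cite{Camargo}.

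\begin{introthm}[\cite{CL,Camargo}]\label{thm:main}
For every bifoliated plane $(P,\F_1,\F_2)$, the group $\Aut^+(P,\F_1,\F_2)$ of homeomorphisms of $P$ preserving each foliation and its orientation is left-orderable.
\end{introthm}

We deduce it from a statement about a single foliation. Write $\Aut^+(P,\F)$ for the group of homeomorphisms of $P$ which preserve $\F$, the orientation of $\F$ and the orientation of $P$.

\begin{introthm}\label{thm:one}
For every foliated plane $(P,\F)$, the set $P$ has a linear order invariant under $\Aut^+(P,\F)$. In particular, $\Aut^+(P,\F)$ is left-orderable.
\end{introthm}

The proof of Theorem \ref{thm:main} in \cite{CL,Camargo}, the only earlier one we know of, takes place in the two leaf spaces, which are possibly non-Hausdorff $1$-manifolds. It first orders each maximal family of pairwise non-separated leaves. It then invokes a result of Zhao \cite{Zhao}, who orders the ends of such a $1$-manifold by counting cusps along broken paths. Since the action on ends may have a kernel, a further argument orders the kernel, and the orders are combined through a group extension.

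Our proof takes place in the plane and uses none of these steps. Identify $P$ with $\CC$. For a point $a$, slit the plane along the forward half-leaf of $a$, and let $\theta(a,p)$ be a continuous argument of $p-a$ on the slit plane. Since $P$ is simply connected, these arguments can be chosen coherently for all $a$. For $a$ and $b$ on different leaves, we declare
\[
a<b \quad\iff\quad \theta(a,b)<\theta(b,a).
\]
The two sides differ by an odd multiple of $\pi$, and a cycle $a<b<c<a$ would produce a Euclidean triangle with angle sum at least $3\pi$.

Several ingredients have precedents. Zhao \cite{Zhao} and Dicks--\v{S}uni\'c \cite[Section 2]{DS} also define orders by the sign of an antisymmetric, almost additive integer function, which they construct combinatorially. The closest geometric relative of our function is the Poincar\'e index between two leaves, whose almost additivity is noted by Le Roux \cite[Section 0]{LeRoux}. That index vanishes for the foliation by horizontal lines, so it does not by itself order the leaves. Angles between pairs of points relative to a $C^0$ foliation are used by Le Calvez \cite{LeCalvez} and Schuback \cite{Schuback}, and replacing tangent vectors by chords goes back to Hopf \cite{Hopf}. Finally, the construction is guided by the principle that a circular order lifts to a linear one when its Euler class vanishes (see \cite{Calegari}), applied to the circular order on ends of leaves (see \cite{Bonatti}). No result from these papers is needed in the proof.

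In Section \ref{section:background} we fix notation and recall standard facts about orders and arguments. Both theorems are proved in Section \ref{section:proof}.

\section{Background}\label{section:background}

\subsection{Left orders}

We will obtain left orders from the following classical criterion.

\begin{lemma}[\cite{Conrad}]\label{lemma:LO}
A group $G$ that acts faithfully on a linearly ordered set $S$, preserving the order, is left-orderable.
\end{lemma}

\begin{proof}
Choose an auxiliary well-ordering of $S$. For $g\neq h$, let $s$ be the first element in this well-ordering with $gs\neq hs$, and set $g<h$ if $gs<hs$. This lexicographic order is linear. Multiplying $g$ and $h$ on the left by the same element changes neither $s$ nor the inequality.
\end{proof}

\subsection{Half-leaves and boxes}

Let $(P,\F)$ be a foliated plane. We write $\F(a)$ for the leaf through $a$, and $r(a)$ for the \emph{forward half-leaf}, which consists of $a$ and all later points of $\F(a)$. By properness, every leaf $l$ is closed in $P$, and $r(a)$ misses any given compact set when $a$ is far enough along $l$.

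A \emph{box} is an open set $U\subset P$ that admits a homeomorphism to an open rectangle carrying $\F|_U$ to the horizontal foliation, oriented from left to right. The horizontal segments are the \emph{plaques} of $U$. They are the connected components of the intersections of leaves with $U$. Boxes form a basis for the topology of $P$, and if $W\subset U$ are boxes, then each plaque of $W$ lies in a plaque of $U$.

\subsection{Angles}

From now on, we identify $P$ with $\CC$ by a fixed homeomorphism. We need two facts from covering space theory (see \cite[Section 1.3]{Hatcher}).

\begin{enumerate}
\item[(C1)] Let $S$ be connected and locally path-connected. If a continuous map $f\colon S\to\CC\setminus\{0\}$ sends every loop to a loop of winding number zero, then $f$ has a continuous argument $S\to\R$, unique up to adding a constant in $2\pi\Z$.
\item[(C2)] Consider a cover of $P$ by connected open sets, together with locally constant functions $c_{UV}\colon U\cap V\to2\pi\Z$ satisfying $c_{UV}+c_{VW}=c_{UW}$ on triple intersections. Then there are constants $c_U\in2\pi\Z$ with $c_{UV}=c_U-c_V$.
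\end{enumerate}

Fact (C2) expresses that coverings of the plane are trivial: the $c_{UV}$ glue the sets $U\times2\pi\Z$ into a covering of $P$, and the $c_U$ are the values of a section.

\begin{definition}
Let $X=\{(a,p)\in P\times P: a\neq p\}$. An \emph{angle} on a subset $S\subset X$ is a continuous argument of the map $(a,p)\mapsto p-a$ on $S$.
\end{definition}

A homeomorphism turns the chord from $a$ to $p$ by the same amount as the chord from $p$ to $a$. The function measuring this is familiar in surface dynamics (see for instance \cite{GG}).

\begin{lemma}\label{lemma:turn}
Let $g$ be an orientation-preserving homeomorphism of $P$. Then the map
\[
(a,p)\longmapsto\frac{g(p)-g(a)}{p-a}
\]
has a continuous argument $\tau\colon X\to\R$, and $\tau(a,p)=\tau(p,a)$.
\end{lemma}

\begin{proof}
The coordinates $(a,p-a)$ identify $X$ with $\CC\times(\CC\setminus\{0\})$. Thus $X$ is connected, and $\pi_1(X)$ is generated by the loop $(0,e^{it})$, $0\leq t\leq2\pi$. Since $g$ preserves orientation, the numerator and the denominator both have winding number $1$ along this loop. Hence $\tau$ exists by (C1).

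The quotient is symmetric in $a$ and $p$, so $\tau(a,p)-\tau(p,a)$ takes values in $2\pi\Z$ and is therefore constant on $X$. It changes sign when $a$ and $p$ are exchanged, so it is zero.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:one}}\label{section:proof}

Fix a foliated plane $(P,\F)$. We first measure angles from a single leaf, then match the measurements made from different leaves, and finally use them to order the leaves. For each leaf $l$, let
\[
\Omega_l=\{(a,p)\in l\times P: p\notin r(a)\}\subset X.
\]

\begin{lemma}\label{lemma:leaf}
There is an angle on $\Omega_l$, unique up to adding a constant in $2\pi\Z$.
\end{lemma}

\begin{proof}
The complement of $\Omega_l$ in $l\times P$ is a closed subset of $l\times l$, so $\Omega_l$ is open in $l\times P\cong\R^3$. By (C1), it suffices to show that $\Omega_l$ is path-connected and simply connected.

Let $\gamma\colon\R\to l$ be an orientation-preserving homeomorphism. For $t\geq0$, the map $\sigma_t(\gamma(s),p)=(\gamma(s+t),p)$ sends $\Omega_l$ into itself. Given a compact set $K\subset\Omega_l$, choose a closed disk $D$ with $K\subset l\times D$, and a point $a_0\in l$ with $r(a_0)\cap D=\varnothing$. Then $r(a_0)\times D$ is a contractible subset of $\Omega_l$, and it contains $\sigma_t(K)$ for large $t$. Hence the inclusion $K\to\Omega_l$ is null-homotopic. We conclude by taking $K$ to be a pair of points, and then the image of a loop.
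\end{proof}

To match the constants for different leaves, we use the chords of plaques. For a plaque $I$ and a box $U$, let
\[
B(I)=\{(a,p)\in I\times I: p\text{ strictly precedes }a\},\qquad
B(U)=\bigcup_{I\text{ plaque of }U}B(I).
\]
If $I$ lies in the leaf $l$, then $B(I)$ is a nonempty connected subset of $\Omega_l$. In the coordinates of the box, $B(U)$ is the convex set of pairs $((s,y),(t,y))$ with $t<s$. By (C1), it has an angle, unique up to adding a constant in $2\pi\Z$.

\begin{definition}
Let $\Omega$ be the union of the pairwise disjoint sets $\Omega_l$. A function $\theta\colon\Omega\to\R$ is \emph{coherent} if it restricts to an angle on $\Omega_l$ for every leaf $l$, and to an angle on $B(U)$ for every box $U$.
\end{definition}

We do not require a coherent function to be continuous on all of $\Omega$.

\begin{lemma}\label{lemma:coherent}
There is a coherent function, and any two differ by a constant.
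\end{lemma}

\begin{proof}
For each box $U$, choose an angle $\alpha_U$ on $B(U)$. Given $x\in U$, let $I$ be the plaque of $U$ through $x$. By Lemma \ref{lemma:leaf}, there is exactly one angle $\theta_{U,x}$ on $\Omega_{\F(x)}$ that agrees with $\alpha_U$ on the connected set $B(I)$.

For $x\in U\cap V$, the difference $\theta_{U,x}-\theta_{V,x}$ is a constant $c_{UV}(x)\in2\pi\Z$. If $W\subset U\cap V$ is a box, then $\alpha_U-\alpha_V$ is constant on $B(W)$. Evaluating on the plaque of $W$ through $x$ shows that this constant equals $c_{UV}(x)$ for every $x\in W$. So the functions $c_{UV}$ are locally constant, and by their definition they satisfy the identity in (C2). Take the constants $c_U$ given by (C2), and replace each $\alpha_U$ by $\alpha_U-c_U$.

Now $\theta_{U,x}$ does not depend on $U$. It does not change when $x$ moves within a plaque, so it depends only on the leaf $\F(x)$. We have thus selected one angle on each $\Omega_l$. Together they form a function on $\Omega$ which equals $\alpha_U$ on each $B(U)$, and is therefore coherent.

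The difference of two coherent functions is constant on each $\Omega_l$, so it has the form $(a,p)\mapsto d(a)$ for some $d\colon P\to\R$. It is also constant on each $B(U)$, so $d$ is constant on each box, and hence on $P$.
\end{proof}

\begin{definition}\label{def:n}
Let $\theta$ be coherent. For distinct leaves $l$ and $m$, choose $a\in l$ and $b\in m$, and set
\[
n(l,m)=\frac{\theta(b,a)-\theta(a,b)}{\pi}.
\]
\end{definition}

The right side is an odd integer, because $a-b$ and $b-a$ are opposite vectors. It is continuous in $(a,b)\in l\times m$, because $l\times m\subset\Omega_l$ and $m\times l\subset\Omega_m$. So it does not depend on $a$ and $b$. By Lemma \ref{lemma:coherent}, it does not depend on $\theta$ either. Clearly $n(m,l)=-n(l,m)$.

\begin{example}
For the foliation of $\CC$ by horizontal lines oriented to the right, the argument of $p-a$ with values in $(0,2\pi)$ is coherent. Here $n(l,m)=1$ whenever $l$ lies below $m$.
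\end{example}

The next proposition gives the two properties of $n$ that make its sign an invariant order.

\begin{proposition}\label{prop:n}
Let $l,m,k$ be distinct leaves, and let $g\in\Aut^+(P,\F)$. Then:
\begin{enumerate}
\item $|n(l,m)+n(m,k)+n(k,l)|\leq1$.
\item $n(gl,gm)=n(l,m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a closed round disk $D$ meeting the three leaves. By properness, the leaves $l,m,k$ have last points $a,b,c$ in $D$. These are distinct points of the circle $\partial D$, so they are the vertices of a nondegenerate triangle. Computing $n$ with these points and regrouping, we get
\begin{multline*}
\pi\bigl(n(l,m)+n(m,k)+n(k,l)\bigr)\\
=\bigl[\theta(a,c)-\theta(a,b)\bigr]+\bigl[\theta(b,a)-\theta(b,c)\bigr]+\bigl[\theta(c,b)-\theta(c,a)\bigr].
\end{multline*}
Since $r(a)\cap D=\{a\}$, the straight segment $[b,c]$ misses $r(a)$. Thus $\theta(a,p)$ is a continuous argument of $p-a$ as $p$ runs along this segment, and the absolute value of the first bracket is the interior angle of the triangle at $a$. In the same way, the absolute values of the other two brackets are the interior angles at $b$ and $c$. The three interior angles add up to $\pi$, which proves (1).

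(2) Let $\tau$ be given by Lemma \ref{lemma:turn}, and define
\[
\theta'(a,p)=\theta(ga,gp)-\tau(a,p),\qquad(a,p)\in\Omega.
\]
The map $g\times g$ sends each $\Omega_l$ onto $\Omega_{gl}$ and each $B(U)$ onto $B(gU)$, where $gU$ is again a box. So $\theta'$ is well defined, and it is continuous on each $\Omega_l$ and each $B(U)$. Its value at $(a,p)$ is an argument of $p-a$, so $\theta'$ is coherent. We may therefore use $\theta'$ in Definition \ref{def:n}. Since $\tau$ is symmetric, for $a\in l$ and $b\in m$ we obtain
\[
\pi\,n(l,m)=\theta'(b,a)-\theta'(a,b)=\theta(gb,ga)-\theta(ga,gb)=\pi\,n(gl,gm).\qedhere
\]
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem \ref{thm:one}]
For distinct leaves, set $l<m$ if $n(l,m)>0$. Since $n$ is antisymmetric and never zero, exactly one of $l<m$ and $m<l$ holds. If $l<m$ and $m<k$, then $l\neq k$, and Proposition \ref{prop:n}(1) gives
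\[
n(l,k)\geq n(l,m)+n(m,k)-1\geq1.
\]
So $<$ is a linear order on the set of leaves. By Proposition \ref{prop:n}(2), it is invariant under $\Aut^+(P,\F)$.

For points of $P$, set $a<b$ if either $\F(a)<\F(b)$, or $\F(a)=\F(b)$ and $a$ strictly precedes $b$ on this leaf. This is an invariant linear order on $P$. The action of $\Aut^+(P,\F)$ on $P$ is faithful by definition, so the group is left-orderable by Lemma \ref{lemma:LO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After reflecting coordinates where necessary, we can cover $P$ by charts in which $\F_1$ is horizontal and oriented to the right, and $\F_2$ is vertical and oriented upwards. The transition maps are locally of the form $(u,v)\mapsto(f_1(u),f_2(v))$ with $f_1$ and $f_2$ increasing, so these charts orient $P$. Every element of $\Aut^+(P,\F_1,\F_2)$ has the same local form in these charts, and hence preserves the orientation of $P$. Thus $\Aut^+(P,\F_1,\F_2)$ is a subgroup of $\Aut^+(P,\F_1)$, which is left-orderable by Theorem \ref{thm:one}.
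\end{proof}

\begin{remark}
Neither orientation hypothesis in Theorem \ref{thm:one} can be dropped, since left-orderable groups are torsion-free. The involutions $z\mapsto\bar z$ and $z\mapsto-z$ both preserve the horizontal foliation of $\CC$. The first preserves the orientation of the leaves, and the second preserves the orientation of the plane.
\end{remark}

\end{document}
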